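\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[width=15.2cm,height=22cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Bijective counting of plane bipolar orientations by ears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that plane bipolar orientations, counted by vertices and faces, are in bijection with non-intersecting triples of lattice paths, a theorem of Fusy, Poulalhon and Schaeffer. An orientation is dismantled by repeatedly erasing the highest ear of its right border, and three vertex counts taken along the way locate the up steps of the three paths. The proof is self-contained and needs no auxiliary maps, trees or quadrant walks.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{plane bipolar orientation} is a planar map (a connected graph embedded in the plane, up to isotopy, multiple edges being allowed) whose edges are directed without directed cycle, in such a way that there is a single source $s$ and a single sink $t\neq s$, both on the outer face. These two vertices are the \emph{poles}. Such orientations are a standard tool in graph drawing; see~\cite{FOR} for their general theory. Say that one has \emph{type} $(i,j)$ if it has $i$ non-pole vertices and $j$ inner faces. Baxter~\cite{Bax} found, by solving a functional equation, that the number of orientations of type $(i,j)$ is
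\begin{equation}\label{eq:baxter}
\Theta_{ij}=2\,\frac{(i+j)!\,(i+j+1)!\,(i+j+2)!}{i!\,(i+1)!\,(i+2)!\;j!\,(j+1)!\,(j+2)!}.
\end{equation}
Fusy, Poulalhon and Schaeffer~\cite{FPS} explained this formula by the theorem below, of which this note gives a simpler proof. An \emph{upright path} is a lattice path made of right steps $(1,0)$ and up steps $(0,1)$.

\begin{theorem}\label{thm:main}
For all $i,j\geq0$ there is an explicit bijection $\Phi$ from plane bipolar orientations of type $(i,j)$ to triples of pairwise disjoint upright paths that lead from $(-1,1)$ to $(i-1,j+1)$, from $(0,0)$ to $(i,j)$, and from $(1,-1)$ to $(i+1,j-1)$.
\end{theorem}

An example is shown in Figure~\ref{fig:example}. Formula~\eqref{eq:baxter} follows as in~\cite{FPS}. By the Gessel--Viennot lemma~\cite{GV}, the number of triples is the $3\times3$ determinant whose entry $(a,b)$ is the number $\binom{i+j}{i+b-a}$ of upright paths from the $a$th origin to the $b$th endpoint, and this determinant expands to~\eqref{eq:baxter}.

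\subsubsection*{Related work}
The proofs in~\cite{FPS}, in Felsner, Fusy, Noy and Orden~\cite{FFNO} and in Fusy and Humbert~\cite{FH} go through a quadrangulation decomposed into two trees. That of Albenque and Poulalhon~\cite{AP} applies a general theorem that opens oriented maps into blossoming trees.

Two shorter routes are known. Bonichon, Bousquet-M\'elou and Fusy~\cite{BBF} grow orientations by two operations, inserting an edge and splitting the sink. One then checks that triples of paths have an isomorphic generating tree, see~\cite[Section~3]{BBGR}. The other route is the closest to ours. Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} start from the local structure of an orientation around vertices and faces, and encode a larger class of marked maps with missing edges by sequences of edge moves and face moves. They then show that the maps without missing edges correspond to walks in a quadrant. Bousquet-M\'elou, Fusy and Raschel~\cite{BFR} recode these walks as triples of paths.

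The idea of attaching faces one at a time along the right border, and the order in which they come, are those of~\cite{KMSW}. The mapping $\Phi$ should be regarded as a direct description of the correspondence of~\cite{KMSW,BFR} (see also~\cite{FH}), and we do not claim it as a new correspondence. Ear decompositions go back to Whitney~\cite{Whi}. Our contribution is the proof, which saves work in three places. There is a single operation. The intermediate objects are ordinary bipolar orientations, because the place to undo that operation can be read from outdegrees and need not be marked. Finally, the conditions for the operation to be possible are themselves the inequalities that define a triple of disjoint paths, so no separate argument is needed to identify the image.

\subsubsection*{The main steps of the proof}
Section~\ref{sec:ears} shows that an orientation is built in a unique way from a directed path by gluing ears, each of which ends above the origin of the previous one. Section~\ref{sec:encode} records three integers after each gluing and reads them as three paths. Section~\ref{sec:inverse} gives the inverse mapping.

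\section{Reduction to counting sequences of ears}\label{sec:ears}

From now on, \emph{orientation} means plane bipolar orientation. In an acyclic graph with a single source $s$ and a single sink $t$, any directed path can be prolonged backwards to $s$ and forwards to $t$. In particular such a graph is connected. We also need one classical consequence of planarity.

\begin{lemma}\label{lem:border}
The outer contour of an orientation consists of two directed paths from $s$ to $t$.
\end{lemma}

\begin{proof}
Cut the contour at $s$ and at $t$ into two walks from $s$ to $t$. Suppose that one of them steps from $v$ to $v'$ along an edge directed from $v'$ to $v$. Take directed paths from $s$ to $v'$ and from $v$ to $t$. Since $s,v,v',t$ occur in this order around the outer face, these paths meet, by the Jordan curve theorem. So $v'$ can be reached from $v$, which contradicts acyclicity. Both walks are thus directed, hence simple.
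\end{proof}

The \emph{border} is the one of these two paths that has the outer face on its right. The \emph{height} of a border vertex is its distance from $s$ along the border; the words \emph{above} and \emph{below} compare heights strictly. The \emph{pivot} is the highest border vertex of outdegree at least $2$, or $s$ if there is no such vertex.

Let $u$ be below $w$ on the border of an orientation $O'$. A \emph{gluing} from $u$ to $w$ draws, on the right of the border, a new directed path from $u$ to $w$ with $m\geq0$ new vertices. This path encloses a new inner face and replaces the part of the border between $u$ and $w$. No directed cycle appears, as $u$ cannot be reached from $w$ in $O'$, so the result is an orientation. The gluing is \emph{legal} if $w$ is above the pivot of~$O'$.

An \emph{ear} of an orientation $O$ is a subpath of the border, with at least one edge, whose origin has outdegree at least $2$, whose end has indegree at least $2$, and whose intermediate vertices have degree~$2$. A path that has just been glued is an ear. Conversely, erase the edges and intermediate vertices of an ear of $O$. No source or sink appears, so what remains is connected and is an orientation $O'$. The ear therefore lies on a cycle of the underlying graph of $O$, so the face on its left is an inner face. The rest of the contour of that face takes the place of the ear in the border of $O'$. Hence $O$ is recovered from $O'$ by a gluing. Thus \emph{the gluings that produce $O$ correspond one-to-one to the ears of $O$}.

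\begin{lemma}\label{lem:pivot}
\emph{(a)} A gluing from $u$ to $w$ is legal if and only if $u$ is the pivot of the resulting orientation.

\emph{(b)} In an orientation that is not a directed path, exactly one ear starts at the pivot.
\end{lemma}

\begin{proof}
(a) After the gluing, $u$ has outdegree at least $2$, the new vertices have outdegree $1$, and the border vertices from $w$ to $t$ have kept their outdegrees. So $u$ is the new pivot if and only if none of the latter has outdegree at least $2$, which means that $w$ was above the old pivot.

(b) Some border vertex has outdegree at least $2$, since otherwise every directed path from $s$ would follow the border and there would be no other edge. So the pivot $u$ has an outgoing edge off the border. Prolong this edge to a directed path ending at $t$. Its first return to the border is above $u$, by acyclicity, at a vertex of indegree at least $2$. Now let $w$ be the lowest border vertex above $u$ that has indegree at least $2$. The border vertices between $u$ and $w$ have indegree $1$ by the choice of $w$, and outdegree $1$ by the choice of $u$. So the border from $u$ to $w$ is an ear, and an ear starting at $u$ can neither stop before $w$ nor pass through it.
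\end{proof}

\begin{proposition}\label{prop:ears}
For every orientation $O$ with $j$ inner faces, there is exactly one sequence of legal gluings $O_0\to O_1\to\dots\to O_j=O$ that starts from a directed path $O_0$.
\end{proposition}

\begin{proof}
A directed path has no inner face. By Lemma~\ref{lem:pivot}, any other orientation is produced by exactly one legal gluing, performed on an orientation with one inner face fewer. The claim follows by induction on~$j$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.85,>=stealth,
  v/.style={circle,fill,inner sep=1.3pt},
  p/.style={circle,draw,fill=white,inner sep=2pt},
  ear/.style={->,line width=1.4pt}]
\begin{scope}
\node[p,label=below:$s$](s) at (0,0){}; \node[v](a) at (0,1){};
\node[v](b) at (0,2){}; \node[v,label=above:$t$](t) at (0,3){};
\draw[->](s)--(a); \draw[->](a)--(b); \draw[->](b)--(t);
\node at (0,-1){$(0,0,2)$};
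\end{scope}
\begin{scope}[xshift=2cm]
\node[v](s) at (0,0){}; \node[p](a) at (0,1){};
\node[v](b) at (0,2){}; \node[v](t) at (0,3){}; \node[v](c) at (.6,1.8){};
\draw[->](s)--(a); \draw[->](a)--(b); \draw[->](b)--(t);
\draw[ear](a)--(c); \draw[ear](c)--(t);
\node at (.3,-1){$(1,2,3)$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\node[p](s) at (0,0){}; \node[v](a) at (0,1){};
\node[v](b) at (0,2){}; \node[v](t) at (0,3){};
\node[v](c) at (.6,1.8){}; \node[v](d) at (1.7,1.2){};
\draw[->](s)--(a); \draw[->](a)--(b); \draw[->](b)--(t);
\draw[->](a)--(c); \draw[->](c)--(t);
\draw[ear](s)--(d); \draw[ear](d)--(c);
\node at (.7,-1){$(2,2,4)$};
\end{scope}
\begin{scope}[xshift=7.1cm]
\node[v](s) at (0,0){}; \node[v](a) at (0,1){};
\node[v](b) at (0,2){}; \node[v](t) at (0,3){};
\node[v](c) at (.6,1.8){}; \node[p](d) at (1.7,1.2){};
\draw[->](s)--(a); \draw[->](a)--(b); \draw[->](b)--(t);
\draw[->](a)--(c); \draw[->](c)--(t);
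\draw[->](s)--(d); \draw[->](d)--(c); \draw[ear](d)--(t);
\node at (.7,-1){$(3,4,4)$};
\end{scope}
\begin{scope}[xshift=11.2cm,yshift=.6cm,scale=.6]
\draw[gray!40] (-1,-1) grid (5,4);
\draw[very thick] (-1,1)--(0,1)--(0,2)--(1,2)--(1,3)--(2,3)--(2,4)--(3,4);
\draw[very thick] (0,0)--(2,0)--(2,2)--(4,2)--(4,3);
\draw[very thick] (1,-1)--(3,-1)--(3,0)--(4,0)--(4,1)--(5,1)--(5,2);
\node[v] at (-1,1){}; \node[v] at (0,0){}; \node[v] at (1,-1){};
\node[v] at (3,4){}; \node[v] at (4,3){}; \node[v] at (5,2){};
\end{scope}
\end{tikzpicture}
\caption{The sequence $O_0,\dots,O_3$ for an orientation of type $(4,3)$, with the pivots in white, the new ears in bold and the profiles $(x_k,y_k,z_k)$ underneath. The three paths have codes $(1,2,3)$, $(2,2,4)$ and $(2,3,4)$.}
\label{fig:example}
\end{figure}

\section{Encoding a sequence of ears by three disjoint paths}\label{sec:encode}

\subsection{From a gluing to three integers}
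The \emph{profile} of an orientation is the triple $(x,y,z)$ given by
\[
x=\#\{\text{vertices off the border}\},\qquad
y=x+\text{height of the pivot},\qquad
z=\#\{\text{non-pole vertices}\}.
\]

\begin{lemma}\label{lem:profile}
Let $O'$ be an orientation with profile $(x',y',z')$. Taking the profile of the result is a bijection from the legal gluings on $O'$ to the integer triples $(x,y,z)$ such that
\begin{equation}\label{eq:step}
x'\leq x,\qquad y'\leq y,\qquad z'\leq z,\qquad x\leq y,\qquad y\leq z'.
\end{equation}
\end{lemma}

\begin{proof}
A gluing is specified by the heights $p$ of $u$ and $q$ of $w$ in $O'$, and by the number $m$ of new vertices. In $O'$ the pivot has height $y'-x'$ and $t$ has height $z'-x'+1$. So the legal gluings are the integer triples $(p,q,m)$ such that
\begin{equation}\label{eq:glue}
p<q,\qquad y'-x'<q,\qquad 0\leq m,\qquad 0\leq p,\qquad q\leq z'-x'+1.
\end{equation}
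Such a gluing takes $q-p-1$ vertices off the border, and by Lemma~\ref{lem:pivot}(a) the new pivot has height~$p$. The new profile is therefore
\[
x=x'+q-p-1,\qquad y=x'+q-1,\qquad z=z'+m.
\]
This change of variables is a bijection of $\mathbb Z^3$, with inverse $p=y-x$, $q=y-x'+1$, $m=z-z'$. It turns the five inequalities~\eqref{eq:glue} into the five inequalities~\eqref{eq:step}, in the same order.
\end{proof}

\subsection{From three sequences of integers to three paths}
An upright path with $i$ right steps, $j$ up steps and a given origin is determined by its \emph{code} $(\alpha_1,\dots,\alpha_j)$, where $\alpha_k$ is the number of right steps before the $k$th up step. The codes are exactly the weakly increasing sequences of $j$ integers in $[0,i]$. The next fact is standard.

\begin{lemma}\label{lem:paths}
Three such paths with origins $(-1,1)$, $(0,0)$, $(1,-1)$ and codes $\alpha,\beta,\gamma$ are pairwise disjoint if and only if $\alpha_k\leq\beta_k\leq\gamma_k$ for all $k$.
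\end{lemma}

\begin{proof}
After $r$ steps all three paths are on the line $X+Y=r$, and each step changes the difference between two of their ordinates by at most $1$. So they are disjoint if and only if their ordinates remain strictly ordered. For the first two paths, this says that the first has at all times made at least as many up steps as the second. Equivalently, for each $k$, its $k$th up step comes no later: $\alpha_k+k\leq\beta_k+k$. The same applies to the last two paths.
\end{proof}

\noindent\textbf{Definition.} Let $O$ have type $(i,j)$, let $O_0,\dots,O_j$ be given by Proposition~\ref{prop:ears}, and let $(x_k,y_k,z_k)$ be the profile of $O_k$. Then $\Phi(O)$ is the triple of paths with origins $(-1,1)$, $(0,0)$, $(1,-1)$ and codes
\begin{equation}\label{eq:codes}
(x_1,\dots,x_j),\qquad (y_1,\dots,y_j),\qquad (z_0,\dots,z_{j-1}).
\end{equation}

The omitted entries are always $x_0=y_0=0$ and $z_j=i$. By Lemma~\ref{lem:profile} the three sequences are weakly increasing, and $0\leq x_k\leq y_k\leq z_{k-1}\leq i$ for $1\leq k\leq j$. So they are indeed codes, and the paths are disjoint by Lemma~\ref{lem:paths}.

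\section{The inverse mapping}\label{sec:inverse}

Take a triple of paths as in Theorem~\ref{thm:main}, name the entries of its codes as in~\eqref{eq:codes}, and put $x_0=y_0=0$ and $z_j=i$. By Proposition~\ref{prop:ears}, its preimages under $\Phi$ correspond to the sequences of legal gluings $O_0\to\dots\to O_j$ in which $O_0$ is a directed path and each $O_k$ has profile $(x_k,y_k,z_k)$.

There is exactly one such sequence. Indeed, exactly one directed path has profile $(0,0,z_0)$. For $1\leq k\leq j$, the triples $(x_{k-1},y_{k-1},z_{k-1})$ and $(x_k,y_k,z_k)$ satisfy~\eqref{eq:step}: the first three inequalities hold because codes are weakly increasing with values in $[0,i]$, and the last two hold by Lemma~\ref{lem:paths}. So by Lemma~\ref{lem:profile} exactly one legal gluing on $O_{k-1}$ gives the required profile. Explicitly, it joins the border vertices of heights $y_k-x_k$ and $y_k-x_{k-1}+1$ by a path with $z_k-z_{k-1}$ new vertices. The final orientation $O_j$ has $j$ inner faces and $z_j=i$ non-pole vertices. Hence $\Phi$ is a bijection, and Theorem~\ref{thm:main} is proved.\qed

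\medskip
\noindent\textbf{Remark.} The face created by the $k$th gluing has $x_k-x_{k-1}+1$ edges on its left side and $z_k-z_{k-1}+1$ on its right side, and $O_0$ is the left side of the outer contour. Consider the orientations with $n$ inner faces in which $O_0$ is a single edge and every inner face has two edges on its right side. They are those with $z_k=k$ for all $k$. The third path is then fixed, and the condition $x_k\leq y_k\leq k-1$ says that the other two, moved to a common origin, are non-crossing Dyck paths of length $2n$. These are the orientations identified with Schnyder woods in~\cite[Section~5]{FPS}.

\end{document}
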